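\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Smooth symplectic classification for versal unfoldings\\ of corank-one singularities in integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the symplectic classification of unfolded $A_n$ singularities of integrable Hamiltonian systems from the real-analytic to the $C^\infty$ category, and from the series $A_n$ to arbitrary isolated singularities of plane curves. Every symplectically versal singular point of corank one has a smooth normal form in canonical coordinates. In particular, stable points of types $A$, $D$, $E$ have no continuous local symplectic invariants. This was open even for parabolic points. Near a compact degenerate stable orbit of corank one we construct a smooth Hamiltonian torus action and, in the symplectically versal case, a semi-local normal form. Near a compact fiber whose singular set is such an orbit, the action variables are a complete set of smooth symplectic invariants. The local results rest on a Malgrange-type preparation theorem for the Poisson bracket.

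\smallskip\noindent
\textit{Keywords}: integrable Hamiltonian systems, versal unfoldings, smooth normal forms, preparation theorem, action variables.
\end{abstract}

\section{Introduction and summary of the results}

By an integrable system we mean a symplectic manifold $(M^{2n},\omega)$ with a map $\F=(F_0,\dots,F_{n-1})\colon M\to\R^n$ whose components Poisson commute and are independent on a dense set. All objects are $C^\infty$ unless stated otherwise. The Hamiltonian fields, given by $\omega(X_{F_i},\cdot)=-dF_i$, generate a local $\R^n$-action $\rho^{\mathbf t}$. A \emph{fiber} is a connected component of a level set of $\F$. It is \emph{regular} if $d\F$ has rank $n$ along it.

\begin{definition}
A \emph{smooth equivalence} of two systems is a pair of diffeomorphisms $(\Phi,\phi)$ with $\F'\circ\Phi=\phi\circ\F$. It is a \emph{symplectic equivalence} if moreover $\Phi^*\omega'=\omega$.
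\end{definition}

We study germs at a singular point (the local problem), along an orbit (the semi-local problem) and along a fiber (the semi-global problem). For non-degenerate singularities see \cite{CV,MZ}.

Degenerate singularities of corank one are well understood in the analytic category. Local normal forms come from the work of Varchenko and Givental \cite{VG}, Colin de Verdi\`ere \cite{CdV} and Garay \cite{Ga,Ga2}, and torus actions from that of Zung \cite{Z}. Parabolic orbits were classified in \cite{BGK}. Kudryavtseva \cite{K} solved all three problems for real-analytic universal unfoldings of $A_n$ singularities.

Less is known in the smooth category. Kudryavtseva and Martynchuk treated parabolic singularities (type $A_2$, $n=2$). They constructed a smooth circle action \cite{KM1} and proved that the action variables are complete invariants \cite{KM2}; the general completeness problem was posed in \cite{BMMT}. Martynchuk and V\~u Ng\d{o}c \cite{MV} classified a single planar $A_k$ Hamiltonian, without parameters. Two questions are left open in \cite[Section 1]{KM2}. Does a smooth parabolic point admit the canonical normal form known in the analytic case? If so, does the Taylor series of the periodic integral classify parabolic orbits?

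We answer the first question positively and the second negatively. Our results hold for any $n$ and are not restricted to the series $A_n$.
\begin{itemize}
\item[i)] A symplectically versal point of corank one has a smooth symplectic normal form (Theorem~\ref{thm:loc}). The hypothesis is equivalent to symplectic triviality of all deformations. For types $A$, $D$, $E$ it is ordinary versality, and the normal form is the standard polynomial one (Corollary~\ref{cor:ADE}). The key step is the finite generation of the smooth Brieskorn module of a family of plane curves (Theorem~\ref{thm:prep}).
\item[ii)] A compact degenerate stable orbit has a smooth free Hamiltonian $T^{n-1}$-action. In the symplectically versal case it has a normal form like that of \cite{K} (Theorem~\ref{thm:semiloc}).
\item[iii)] Action variables classify such orbits and the compact fibers containing them (Theorems~\ref{thm:orbit} and~\ref{thm:fiber}). For fibers, only the actions of the real Liouville tori are needed.
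\end{itemize}
We do not treat resonant orbits, fibers with several singular orbits, or higher corank.

\section{Versal unfoldings of corank-one singularities}

Let $d\F(P)$ have rank $n-1$. After an affine change of $\F$ we have $\F(P)=0$ and $dF_0(P)=0$. The Darboux--Carath\'eodory theorem gives coordinates $(\lambda,\tau,x)$, $x=(p,q)$, centered at $P$, in which
\begin{equation}\label{eq:chart}
\omega=\sum_{j=1}^{n-1}d\lambda_j\wedge d\tau_j+dp\wedge dq,\qquad \F=(H(x,\lambda),\lambda),\qquad H(0)=0,\quad dH(0)=0 .
\end{equation}
Put $f=H(\cdot,0)$, $H_j=\partial H/\partial\lambda_j$ and $\{H,u\}=H_pu_q-H_qu_p$. We write $\E_x,\E_{x,\lambda},\dots$ for rings of smooth germs at the origin, and set
\[
T_f=\E_x/(f,f_p,f_q),\qquad Q_f=\E_x/\big(f\E_x+\{f,\E_x\}\big).
\]

\begin{definition}
The point $P$ is \emph{degenerate} if the Hessian of $f$ at $0$ is degenerate. It has \emph{finite type} if $\mu=\dim\E_x/(f_p,f_q)<\infty$. A point of finite type is \emph{stable} if, in some chart \eqref{eq:chart}, the germs $1,H_1(\cdot,0),\dots,H_{n-1}(\cdot,0)$ span $T_f$. It is \emph{symplectically versal} if they span $Q_f$.
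\end{definition}

The first condition is Mather's stability of the germ $(x,\lambda)\mapsto(H,\lambda)$. The second is the infinitesimal versality condition of \cite{CdV,Ga}, and it implies the first. The unfolded $A_n$ points of \cite{K} are the stable points with $f$ of type $A_n$. We call $f$ \emph{quasi-homogeneous} if $Ef=f$ for a vector field $E$ that is linear and diagonal, with positive weights, in some smooth coordinates.

Let $\MM$ be the module of $1$-forms $\sum a_i\,dF_i$ with smooth coefficients.

\begin{lemma}\label{lem:basic}
{\rm(a)} If $f$ is quasi-homogeneous, every vector field germ $Y$ in the plane can be written as $bE+X_u$, smoothly in any parameters. Hence $Q_f=T_f$, and stability is equivalent to symplectic versality.

{\rm(b)} At a stable point, $x\mapsto(H_p,H_q,H_1,\dots,H_{n-1})$ is an immersion and $(x,\lambda)\mapsto(H_p,H_q)$ is a submersion. Near such a point, a $1$-form that vanishes on all regular fibers belongs to $\MM$, with unique coefficients.
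\end{lemma}

\begin{proof}
(a) Let $\sigma=dp\wedge dq$ and define $b\sigma=\int_{-\infty}^0(\exp tE)^*L_Y\sigma\,dt$. Then $L_{bE}\sigma=L_E(b\sigma)=L_Y\sigma$, so $Y-bE$ is Hamiltonian. Thus $Yf=bf+\{u,f\}$.

(b) Let $v\ne0$ lie in the kernel of the Hessian of $f$. The functional $g\mapsto\partial_vg(0)$ is non-zero on $T_f$ and kills $1$. So $\partial_vH_j(0)\neq0$ for some $j$. This gives the immersion and, by transposition, the submersion. If $\beta$ vanishes on regular fibers, then by density $\beta(\partial_{\tau_j})=0$ and $\beta(\partial_p)H_q=\beta(\partial_q)H_p$. As $H_p,H_q$ are part of a coordinate system, $(\beta(\partial_p),\beta(\partial_q))=a(H_p,H_q)$ with $a$ smooth. So $\beta\in\MM$. Uniqueness follows from the density of regular points.
\end{proof}

For a smooth $\R^n$-valued function $\mathbf a$, put $\Phi_{\mathbf a}(y)=\rho^{\mathbf a(y)}(y)$. We have $d\Phi_{\mathbf a}(v)=d\rho^{\mathbf a}(v+\sum da_i(v)X_{F_i})$, and the $F_i$ commute. This gives the following formula (cf.\ \cite{BGK}):
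\begin{equation}\label{eq:shift}
\Phi_{\mathbf a}^*\omega=\omega-d\Big(\sum a_i\,dF_i\Big).
\end{equation}

\section{Local symplectic normal form}

\begin{theorem}[Preparation theorem for the Poisson bracket]\label{thm:prep}
Let $H(x,\lambda)$ be a smooth germ at $0\in\R^2\times\R^l$ with $H(0)=0$, and let $f=H(\cdot,0)$ have a critical point of finite Milnor number. Then $\dim Q_f<\infty$. If the restrictions of $e_1,\dots,e_r\in\E_{x,\lambda}$ to $\lambda=0$ span $Q_f$, then every $g\in\E_{x,\lambda}$ can be written as
\[
g=\{H,u\}+\sum_{i=1}^r c_i(H,\lambda)\,e_i
\]
with smooth germs $u,c_1,\dots,c_r$.
\end{theorem}

The analytic version is a form of Brieskorn's coherence theorem; see \cite{Ga}. In the smooth category, the Morse case goes back to \cite{CV}, and the case of $A_k$ without parameters is treated in \cite{MV}. The proof is in Appendix~\ref{app:prep}.

\begin{theorem}[Smooth normal form for singular points]\label{thm:loc}
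Let $P$ be a corank-one point of finite type of a smooth integrable system.

{\rm(a)} Suppose that $P$ is symplectically versal. Let $e_1,\dots,e_{n-1}\in\E_x$ vanish at $0$ and span $Q_f$ together with $1$. Then there are smooth coordinates $(\lambda,\tau,p,q)$ centered at $P$ and a diffeomorphism germ $\phi$ such that
\begin{equation}\label{eq:normal}
\omega=\sum_{j=1}^{n-1}d\lambda_j\wedge d\tau_j+dp\wedge dq,\qquad
\phi\circ\F=\Big(f(p,q)+\sum_{j=1}^{n-1}\lambda_je_j(p,q),\ \lambda\Big).
\end{equation}

{\rm(b)} Suppose that $P$ is stable and $f$ is quasi-homogeneous. Then {\rm(a)} holds with $f$ replaced by $\pm f\circ\varphi$, for any orientation-preserving diffeomorphism germ $\varphi$ of $(\R^2,0)$.

{\rm(c)} The point $P$ is symplectically versal if and only if every deformation $\F_t=(H+tg,\lambda)$, $g\in\E_{x,\lambda}$, is trivial. Here trivial means that $\F_t\circ\Phi_t=\phi_t\circ\F$ for smooth families of local symplectomorphisms $\Phi_t$ and local diffeomorphisms $\phi_t$ starting at the identity.
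\end{theorem}

The proof is in Appendix~\ref{app:loc}.

\begin{corollary}[Simple singularities]\label{cor:ADE}
Let $P$ be stable, with $f$ of type $A_\mu$, $D_\mu$ or $E_\mu$. Then \eqref{eq:normal} holds with $f$ replaced by one of
\[
\pm p^2+q^{\mu+1},\qquad p^2q\pm q^{\mu-1},\qquad p^3+q^4,\qquad p^3+pq^3,\qquad p^3\pm q^5 .
\]
Here $1,e_1,\dots,e_{\mu-1}$ is a monomial basis of the local algebra, and $e_j=0$ for $j\ge\mu$. In particular, a smooth unfolded $A_n$ point has the normal form $(\pm p^2+q^{n+1}+\sum_j\lambda_jq^j,\lambda)$ in canonical coordinates.
\end{corollary}

\begin{proof}
By Arnold's classification \cite{AGV}, $\pm f$ is right equivalent to a polynomial of the list. Up to an overall sign, the list is invariant under $p\mapsto-p$. So the equivalence can be taken to preserve orientation, and Theorem~\ref{thm:loc}(b) applies.
\end{proof}

\begin{remark}
Any corank-one point of finite type becomes symplectically versal when $H$ is replaced by $H+\sum\nu_ie_i$, with new degrees of freedom and with the $e_i$ spanning $Q_f$. So every such point is a symplectic reduction of a model \eqref{eq:normal} by some functions of its integrals.
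\end{remark}

\section{Semi-local symplectic normal form}

\begin{theorem}[Smooth normal form for singular orbits]\label{thm:semiloc}
Let $\OO$ be a compact orbit through a degenerate stable point $P$.

{\rm(a)} Near $\OO$ there are smooth functions $J_1,\dots,J_{n-1}$ with $dJ_j\in\MM$ that generate a free Hamiltonian $T^{n-1}$-action, with $\OO$ as an orbit.

{\rm(b)} Suppose that $P$ is symplectically versal. Then a neighborhood of $\OO$ has coordinates $(\lambda,\psi,p,q)\in D^{n-1}\times T^{n-1}\times D^2$ in which $\phi\circ\F$ is given by \eqref{eq:normal} and
\[
\omega=\sum_{j=1}^{n-1}dJ_j\wedge d\psi_j+dp\wedge dq .
\]
The $J_j$ are smooth functions of $(p,q,\lambda)$, constant on the fibers, and $\det\partial_\lambda J(0)\ne0$.
\end{theorem}

The proof is in Appendix~\ref{app:semiloc}. Level sets of $\F$ may be disconnected, so we do not assert that the $J_j$ are functions of $\F$.

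\begin{remark}[Taylor series do not classify]
Take $n=2$, $H=p^2+q^3+\lambda q$, and either $J=\lambda$ or $J=\lambda+e^{-1/\lambda^2}$. For $\lambda<0$ there is a hyperbolic circle. Its separatrix loop encloses the area $c|\lambda|^{5/4}$, with $c>0$ constant. The hyperbolic circles between this one and $\OO$ sweep a cylinder of symplectic area $2\pi|J|$. A symplectomorphism sending fibers to fibers preserves both areas. So the two systems are inequivalent, although the two functions $J$ have the same Taylor series. This answers the second question of \cite{KM2}.
\end{remark}

We now describe a complete set of invariants. Let $\Psi$ be a diffeomorphism of an open set $U\subset M$ onto an open subset of $(M',\omega')$.

\begin{definition}\label{def:actions}
The map $\Psi$ \emph{preserves the actions} if $\Psi^*\omega'-\omega=d\theta$, where $\oint_\gamma\theta=0$ for every loop $\gamma$ in a regular fiber of $\F|_U$.
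\end{definition}

For instance, this holds if $\omega=d\alpha$, $\omega'=d\alpha'$ and the action integrals $\oint_\gamma\alpha$ and $\oint_{\Psi(\gamma)}\alpha'$ agree.

Near an orbit we also use the actions of imaginary vanishing cycles, which in the smooth category exist as formal series. Stable germs are finitely determined \cite{AGV}. So, after replacing $\F$ by some $\phi\circ\F$, we can fix non-symplectic coordinates $(x,\lambda)$ on the slice $\{\tau=0\}$ in which
\begin{equation}\label{eq:poly}
\F=(H(x,\lambda),\lambda),\qquad H\ \text{a polynomial}.
\end{equation}
At a saddle $y$ of $H(\cdot,\lambda)$, choose Morse coordinates with $H=H(y)+\xi\zeta$ on the disc $\lambda=\lambda(y)$ of the slice. Let a $2$-form $\sigma$ restrict to $g\,d\xi\wedge d\zeta$ on this disc, and let $\sum g_{ij}\xi^i\zeta^j$ be the Taylor series of $g$. Put
\[
I_y(\sigma)=\sum_{i\ge0}g_{ii}\,\frac{t^{i+1}}{i+1}\in\R[[t]].
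\]
The series $I_y(\omega)$ is the \emph{hyperbolic action} at $y$. For $1$-forms $\beta$ and functions $u$ on the disc, comparison of coefficients gives
\begin{equation}\label{eq:Iy}
\frac{d}{dt}I_y(dH\wedge\beta)=I_y(d\beta),\qquad I_y(dH\wedge du)=0 .
\end{equation}

\begin{theorem}[Completeness of the actions for singular orbits]\label{thm:orbit}
Let $\OO$ be a compact orbit through a degenerate stable point. Let $\Psi$, defined near $\OO$, preserve the actions and satisfy $I_y(\Psi^*\omega')=I_y(\omega)$ at all saddles $y$. Then there is a diffeomorphism germ $\Phi$ along $\OO$, moving each point within its own orbit, such that $\Psi\circ\Phi$ is symplectic.

Thus two systems are symplectically equivalent near such orbits if and only if some smooth equivalence preserves the actions and the hyperbolic actions.
\end{theorem}

\section{Semi-global symplectic classification}

\begin{theorem}[Completeness of the actions for singular fibers]\label{thm:fiber}
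Let $\LL$ be a compact fiber whose singular set is a single orbit $\OO$ of degenerate stable points of corank one. Let $\Psi$ be defined on a saturated neighborhood of $\LL$ and preserve the actions. Then there is a diffeomorphism $\Phi$ of a smaller saturated neighborhood, mapping every fiber onto itself, such that $\Psi\circ\Phi$ is symplectic.

Thus two systems are symplectically equivalent near such fibers if and only if some smooth equivalence preserves the actions of the Liouville tori.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:actions}. They do not require symplectic versality. Stability cannot be dropped: for $H=p^2+q^4$ with $n=1$ there are invariants other than the action \cite{MV}.

\appendix

\section{Proof of Theorem \ref{thm:prep}}\label{app:prep}

We show that a smooth germ is equivalent, modulo brackets, to one that is holomorphic in $x$ on a fixed domain. The use of Fourier decomposition and thin contours is modelled on Mather's proof of the division theorem \cite{Mat}.

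\medskip
\textit{Step 1. Reduction to an ordinary differential operator.}
Put $s=(h,\lambda)$. The space $\mathcal B=\E_{x,\lambda}/\{H,\E_{x,\lambda}\}$ is an $\E_s$-module, with $h$ acting as multiplication by $H$. Its quotient by the maximal ideal is $Q_f$. By Nakayama's lemma, it suffices to prove that $\mathcal B$ is finitely generated.

A $\lambda$-dependent change of $x$ multiplies the bracket by a unit, so it does not change $\mathcal B$ up to isomorphism. By finite determinacy and the ordinary versality theorem \cite{AGV}, we may therefore assume, with $m=\mu+2$, that
\[
H=p^m+q^m+\sum_{i+j<m}a_{ij}(\lambda)p^iq^j,\qquad a_{ij}\ \text{smooth}.
\]
For a $\CC^m$-valued function $v(q,s)$ write $\langle v\rangle=\sum_{i=0}^{m-1}v_ip^i$. Define $Lv$ by letting $\langle Lv\rangle$ be the remainder of $H_p\partial_q\langle v\rangle-H_q\partial_p\langle v\rangle$ under division by $H-h$, as a polynomial in $p$. Then
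\[
L=A(q,s)\partial_q+B(q,s),\qquad \{H,\langle v\rangle|_{h=H}\}=\langle Lv\rangle|_{h=H}.
\]
The matrices $A,B$ are polynomial in $q$ and smooth in $s$, and $A$ represents multiplication by $H_p$. If $p_1,\dots,p_m$ are the roots of $H-h$, then
\[
\delta(q,s):=\det A=\prod_iH_p(p_i,q,\lambda).
\]
This is a polynomial in $q$ of degree $d=m(m-1)$. Its leading coefficient is a non-zero constant, since $p^m+1$ has simple roots.

By Malgrange's division theorem, every $g\in\E_{x,\lambda}$ equals $\langle w\rangle|_{h=H}$ for a smooth germ $w(q,s)$. So it suffices to find finitely many $\mathbf e_i(q)$ such that every smooth germ $w$ has the form
\begin{equation}\label{eq:ode}
w=Lv+\sum c_i(s)\mathbf e_i(q).
\end{equation}
Indeed, $\mathcal B$ is then generated by the real and imaginary parts of the $\langle\mathbf e_i\rangle$.

\medskip
\textit{Step 2. Choice of contours.}
We may assume that $s$ ranges over a small ball and that $w$ is supported in $|q|<1$. Let $\widehat w$ be the Fourier transform in $q$. Then $w=\sum_{k\ge0}w_k$, where
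\[
w_k(q,s)=\frac1{2\pi}\int_{k\le|\xi|\le k+1}\widehat w(\xi,s)e^{iq\xi}\,d\xi .
\]
Put $\eps=1/(k+1)$. Call a family of functions depending on $k$ \emph{negligible} if each derivative in $(q,s)$ is $O(\eps^N)$ for every $N$. Call it \emph{moderate} if each derivative is $O(\eps^{-N})$ for some $N$. The $w_k$ are entire in $q$ and negligible on $|\operatorname{Im}q|\le\eps$.

Cover the parameter ball by polynomially many (in $1/\eps$) balls $B_\nu$ with centers $s_\nu$ and radius $c\,\eps^d$. The small constant $c$ does not depend on $k$. Take a moderate partition of unity $\chi_\nu(s)$ subordinate to this cover. Choose $y_\nu\in[\eps/2,\eps]$ at distance at least $\eps/(4d+4)$ from $|\operatorname{Im}\zeta|$, for each of the $d$ roots $\zeta$ of $\delta(\cdot,s_\nu)$.

Consider the positively oriented boundary of the rectangle $|\operatorname{Re}q|\le2$, $|\operatorname{Im}q|\le y_\nu$. Let $\Gamma$ be the union of its horizontal sides and $\Gamma'$ the union of its vertical sides. On $\Gamma$ we have $|\delta(q,s_\nu)|\ge2c_1\eps^d$, with $c_1>0$ independent of $k$ and $\nu$. Since $\delta$ is Lipschitz in $s$, for small $c$ we get
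\[
|\delta|\ge c_1\eps^d\quad\text{on }\Gamma\times B_\nu .
\]
All estimates below are uniform in $\nu$.

\medskip
\textit{Step 3. Solution modulo holomorphic functions.}
On $\Gamma\times B_\nu$ the roots $p_i$ are bounded, distinct and smooth. The factors $H_p(p_i,q,\lambda)$ of $\delta$ are bounded, so each has modulus at least a constant times $\eps^d$. By implicit differentiation, the $p_i$ and the functions $1/H_p(p_i,q,\lambda)$ are moderate. The Vandermonde matrix $\mathsf V=(p_i^j)$ satisfies $(\det\mathsf V)^2=\pm\delta$, so $\mathsf V^{-1}$ is moderate too.

By the chain rule,
\[
(\mathsf VLz)_i=H_p(p_i,q,\lambda)\,\frac{d}{dq}(\mathsf Vz)_i .
\]
Hence the equation $Lz=w_k$ is solved on each side of $\Gamma$ by one integration from the midpoint. The resulting solution $z$ is negligible on $\Gamma\times B_\nu$.

For real $q\in[-1,1]$ put
\[
v_{k\nu}(q,s)=\frac1{2\pi i}\int_\Gamma\frac{z(\zeta,s)}{\zeta-q}\,d\zeta .
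\]
This family is negligible, because $|\zeta-q|\ge\eps/2$. Integrate by parts in $\partial_qv_{k\nu}$, use $Az'+Bz=w_k$ on $\Gamma$, and apply Cauchy's formula to $w_k$ on $\Gamma\cup\Gamma'$. Omitting $s$, we obtain
\begin{align*}
2\pi i\,(w_k-Lv_{k\nu})(q)={}&\int_{\Gamma'}\frac{w_k(\zeta)}{\zeta-q}\,d\zeta+A(q)\left[\frac{z(\zeta)}{\zeta-q}\right]_{\partial\Gamma}\\
&-\int_\Gamma\left(\frac{A(q)-A(\zeta)}{\zeta-q}\,z'(\zeta)+\frac{B(q)-B(\zeta)}{\zeta-q}\,z(\zeta)\right)d\zeta .
\end{align*}
The kernels in the last integral are polynomials in $q$. In the other two terms $|\operatorname{Re}\zeta|=2$. So the right-hand side is holomorphic in $q$ for $|q|<2$, and negligible on the complex disc $|q|\le1$.

Multiplication by $\chi_\nu(s)$ commutes with $L$. Therefore $v=\sum_{k,\nu}\chi_\nu v_{k\nu}$ converges in $C^\infty$, and
\[
w=Lv+\beta,
\]
where $\beta$ is smooth in $(q,s)$ and holomorphic in $q$ for $|q|<1$.

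\medskip
\textit{Step 4. The holomorphic case} (as in Malgrange's index theorem \cite{Mal}).
Fix $r\in(0,1)$ with $\delta(q,0)\neq0$ on $|q|=r$. Let $\mathcal A_0$ be the Banach space of $\CC^m$-valued functions that are continuous on $|q|\le r$ and holomorphic inside. Let $\mathcal A_1$ be the Banach space of those whose derivative lies in $\mathcal A_0$.

The operator $L_s\colon\mathcal A_1\to\mathcal A_0$ depends smoothly on $s$, and $L_0$ is Fredholm. Indeed, $\partial_q\colon\mathcal A_1\to\mathcal A_0$ is Fredholm and $B\colon\mathcal A_1\to\mathcal A_0$ is compact. Multiplication by $A(\cdot,0)$ is injective, and its image contains $\delta(\cdot,0)\mathcal A_0$, which has finite codimension.

Let $\mathbf e_1,\dots,\mathbf e_N$ span a complement to the image of $L_0$. They do not depend on $w$. Put $T_s(v,c)=L_sv+\sum c_i\mathbf e_i$. Then $T_0$ is onto and has finite-dimensional kernel, so it has a bounded right inverse $R$. For small $s$, the operator $R(T_sR)^{-1}$ is a right inverse of $T_s$, smooth in $s$. Applying it to $\beta(\cdot,s)$ gives \eqref{eq:ode}. \qed

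\section{Proof of Theorem \ref{thm:loc}}\label{app:loc}

\textit{Step 1. The path method.}
Let $\F_t=(H_t,\lambda)$ be a smooth family with $\F_{t_0}$ symplectically versal at the origin. Theorem~\ref{thm:prep}, with parameters $(\lambda,t-t_0)$, gives
\begin{equation}\label{eq:hom}
\dot H_t=\{H_t,u\}+a_0(H_t,\lambda,t)+\sum_{j=1}^{n-1}a_j(H_t,\lambda,t)\,\partial_{\lambda_j}H_t .
\end{equation}
Put $K_t=u+\sum_j\tau_ja_j(H_t,\lambda,t)$. Then
\[
X_{K_t}\lambda_j=-a_j,\qquad X_{K_t}H_t=-\{H_t,u\}-\sum_j a_j\partial_{\lambda_j}H_t .
\]
So $\dot\F_t+X_{K_t}\F_t=\eta_t\circ\F_t$, where $\eta_t=(a_0,-a_1,\dots,-a_{n-1})$. The flows $\Phi_t$ of $X_{K_t}$ and $\phi_t$ of $\eta_t$, starting at time $t_0$, satisfy $\F_t\circ\Phi_t=\phi_t\circ\F_{t_0}$. This proves that symplectic versality implies triviality in (c).

Conversely, let $(H+tg,\lambda)$ be trivial. Differentiation at $t=0$ gives $(g,0)+X_K\F=\eta\circ\F$ for some function $K$ and vector field $\eta=(\eta_0,\dots,\eta_{n-1})$. On $\lambda=\tau=0$ this implies
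\[
g=\{f,K\}+\eta_0(f,0)-\sum_{j\ge1}\eta_j(f,0)H_j .
\]
As $g$ is arbitrary, $1$ and the $H_j(\cdot,0)$ span $Q_f$. This proves (c).

\medskip
\textit{Step 2. Keeping the origin fixed.}
Suppose that $H_t(0)=0$, that $\F_t$ is symplectically versal at the origin for all $t\in[0,1]$, and that
\begin{equation}\label{eq:fix}
\dot H_t=\{H_t,u_0\}+g_0H_t+\sum_{j\ge1} g_j\lambda_j,\qquad du_0(0)=0 .
\end{equation}
Decompose each $g_j$ as in \eqref{eq:hom}, with the corresponding $u$ vanishing at the origin for all $t$. Multiply these decompositions by $H_t$ and $\lambda_j$ respectively. We obtain \eqref{eq:hom} with $du(0)=0$ and $a_j(0,t)=0$ for all $j$. Then $\Phi_t$ and $\phi_t$ fix the origin. By connectedness of $[0,1]$, the germs $\F_0$ and $\F_1$ are symplectically equivalent.

\medskip
\textit{Step 3. Proof of {\rm(a)}.}
The germs $H_j(\cdot,0)$ and the germs $e_j$ both span the kernel of the evaluation map $Q_f\to\R$ at the origin. After a linear change of $\lambda$ and the dual change of $\tau$, we have $H_j(\cdot,0)=e_j$ in $Q_f$. Then every member of the family
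\[
H_t=(1-t)H+t\Big(f+\sum\lambda_je_j\Big)
\]
is symplectically versal. Since $\dot H_t$ vanishes for $\lambda=0$, it has the form \eqref{eq:fix}.

\medskip
\textit{Step 4. Proof of {\rm(b)}.}
Join $\varphi$ to the identity by diffeomorphism germs $\varphi_t$ fixing $0$. Put $H_t=H(\varphi_t(x),\lambda)$ and $f_t=H_t(\cdot,0)$. Each $\F_t$ is stable, hence symplectically versal by Lemma~\ref{lem:basic}(a).

We have $\dot f_t=Y_tf_t$ with $Y_t(0)=0$. The same lemma gives $\dot f_t=b_tf_t+\{u_t,f_t\}$ with $du_t(0)=0$. So \eqref{eq:fix} holds, and we may replace $f$ by $f\circ\varphi$. The sign is changed by $h\mapsto-h$. Now apply (a). \qed

\section{Proof of Theorem \ref{thm:semiloc}}\label{app:semiloc}

As in \cite{KM1}, we show that the return map is a shift along trajectories. Let $V=H_p\partial_q-H_q\partial_p$.

\begin{lemma}\label{lem:shift}
Let $P$ be degenerate and stable. Let $\varphi(x,\lambda)$ be a family of area-preserving germs with $\varphi(0,0)=0$ and $H(\varphi(x,\lambda),\lambda)=H(x,\lambda)$. Then $\varphi(x,\lambda)=\exp(T(x,\lambda)V)\,x$ for a smooth germ $T$.
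\end{lemma}

\begin{proof}
We omit $\lambda$ and write $\nabla$ for the gradient in $x$. Let $S$ be the Hessian of $f$ at $0$, and let $R$ be the rotation with $V=R\nabla H$. Since $\det S=0$, we have $(RS)^2=0$.

The map $\varphi$ preserves $C=\{\nabla H=0\}$. Differentiating $H\circ\varphi=H$ in $\lambda$ gives $H_j\circ\varphi=H_j$ on $C$. By Lemma~\ref{lem:basic}(b), $\varphi$ is the identity on $C$, and
\[
v:=\varphi(x)-x=\mathsf M\nabla H
\]
for a smooth matrix $\mathsf M$. From $\det(1+\mathsf M(0)S)=1$ and $\det S=0$ we get $\operatorname{tr}(\mathsf M(0)S)=0$.

Put $w(x,v)=\int_0^1\nabla H(x+rv)\,dr$. Then $w(x,v)=\mathsf B\nabla H$, where $\mathsf B(0)=1+\frac12S\mathsf M(0)$ has determinant $1$. So the two components of $w$ are part of a coordinate system in $(x,\lambda)$. Since $v\cdot w=H(\varphi(x))-H(x)=0$, there is a smooth $a(x,\lambda)$ with
\begin{equation}\label{eq:avf}
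v=aR\,w(x,v).
\end{equation}

Apply the same argument to $\exp(tV)$, with $t$ near $a(0)$ as a further parameter. Its displacement $v_t$ satisfies \eqref{eq:avf} with a smooth coefficient $\tilde a(x,\lambda,t)$. For this map, linearization gives $\mathsf M(0)=tR+\frac{t^2}2RSR$, and so $R\mathsf B(0)=R+\frac t2RSR$. Since $\mathsf M(0)=\tilde aR\mathsf B(0)$, we get $\tilde a(0,0,t)=t$.

Hence there is a smooth $T$ with $\tilde a(x,\lambda,T)=a(x,\lambda)$. Both $v$ and $v_T$ solve \eqref{eq:avf}. This equation has a unique small solution, because $1-\frac12a(0)RS$ is invertible. So $v=v_T$.
\end{proof}

The field $X_H$ vanishes on $\OO$. Thus $\OO=\R^{n-1}/\Gamma$, where $\R^{n-1}$ acts by the flows of $F_1,\dots,F_{n-1}$ and $\Gamma$ is a lattice. For $b\in\Gamma$, the map $\rho^{(0,b)}$ fixes $P$ and preserves $\omega$ and $\F$. It commutes with the $\partial_{\tau_j}$, so it induces a family $\varphi$ as in Lemma~\ref{lem:shift}.

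It follows that $\rho^{(0,b)}=\Phi_{\mathbf s}$ near $P$, for a smooth $\mathbf s=(T,s_1,\dots,s_{n-1})$ with $s_j(P)=0$. The path $\rho^{r\mathbf s(y)}(y)$, $0\le r\le1$, stays near $P$ when $y$ is near $P$. The function $\mathbf t_b=(0,b)-\mathbf s$ is a \emph{period function}, meaning that $\Phi_{\mathbf t_b}=\mathrm{id}$.

Stabilizers of regular points are discrete and constant along orbits. So every smooth period function is annihilated by all the $X_{F_i}$. By the previous paragraph, the germ $\mathbf t_b$ is then invariant under $\rho^{(0,b')}$ for all $b'\in\Gamma$. It therefore extends by the flows to a period function on a neighborhood of $\OO$.

By \eqref{eq:shift}, the form $\sum_i(\mathbf t_b)_i\,dF_i$ is closed. It vanishes on $\OO$, so it equals $2\pi\,dJ_b$ in a tubular neighborhood. The flow of $J_b$ is $2\pi$-periodic. As $b$ runs through a basis of $\Gamma$, the functions $J_b$ commute and generate a torus action. On $\OO$ this is the translation action of $\R^{n-1}/\Gamma$. Hence the action is free near $\OO$, and (a) is proved.

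For (b) we follow \cite{K}. Take the coordinates \eqref{eq:normal}. The slice $\{\tau=0\}$ is transversal to $\OO$, and $\omega$ restricts to $dp\wedge dq$ on it. Extend $(p,q,\lambda)$ from the slice as torus-invariant functions. Let $\psi$ be the torus coordinate measured from the slice. Since $\omega(\partial_{\psi_j},\cdot)=-dJ_j$, the form $\omega$ is as stated. Its non-degeneracy gives $\det\partial_\lambda J(0)\neq0$. \qed

\section{Proof of Theorems \ref{thm:orbit} and \ref{thm:fiber}}\label{app:actions}

We speak of the \emph{orbit case} and the \emph{fiber case}. Let $\theta$ be as in Definition~\ref{def:actions}. The main task is to prove that, near $\OO$ or $\LL$ respectively,
\begin{equation}\label{eq:goal}
\theta=du+\sum a_i\,dF_i\qquad\text{with smooth }u,a_i .
\end{equation}

\textit{Step 1. The reduced space.}
In the fiber case we first extend the torus action. Each component of $\LL\setminus\OO$ is an orbit, and it contains a half-branch of the curve $\{f=0\}$ ending at $P$. On this half-branch $\mathbf t_b=\mathbf t_b(P)$, so this vector is a period of the whole component.

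At a regular point with this period, the implicit function theorem gives a unique germ of period function with the value $\mathbf t_b(P)$. By uniqueness, these germs extend $\mathbf t_b$ to a neighborhood of $\LL$. The resulting torus action commutes with $\rho$ and is free near $\OO$. So it is free near $\LL$.

In both cases, let $X$ be the quotient of a small invariant neighborhood by $T^{n-1}$. It is an orientable $(n+1)$-manifold. Near $P$ we identify it with the slice and use the chart \eqref{eq:poly}.

The image of $\LL$ in $X$ is a graph with the single vertex $P$. Along each edge there is a chart $(t,\F)$. We can choose $t$ to be an analytic function of $(x,\lambda)$ near both ends of the edge. So $X$ is a real-analytic manifold on which $\F=(H,\lambda)$ is analytic.

Since $\lambda$ is a submersion, we may also identify $X$ smoothly with an open subset of $\Sigma\times\R^{n-1}$, where $\Sigma$ is an oriented surface. In the orbit case $\Sigma=\R^2$. Fix an area form on $\Sigma$, and let $V$ be the Hamiltonian field of $H(\cdot,\lambda)$.

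For small $s=(h,\lambda)$, let $Z_s\subset\Sigma$ be the level curve $H(\cdot,\lambda)=h$. In the orbit case we intersect it with a fixed small disc $|x|\le r$. The $Z_s$ are compact graphs of uniformly bounded length. A \emph{regular circle} is a component of some $Z_s$ that is a closed curve without critical points. Let $C\subset X$ be the critical set.

\medskip
\textit{Step 2. Averaging.}
Let $R_t$ be the action of one of the circle factors, with generator $\mathbf v$. Then
\[
R_t^*\theta-\theta=d\int_0^tR_r^*(\iota_{\mathbf v}\theta)\,dr+\int_0^tR_r^*(\iota_{\mathbf v}d\theta)\,dr .
\]
The last form vanishes on regular fibers, so it lies in $\MM$ by Lemma~\ref{lem:basic}(b). Averaging over each factor in turn, we may assume that $\theta$ is invariant. This changes neither its periods on fibers nor, by \eqref{eq:Iy}, the series $I_y(d\theta)$.

The periods of $\theta$ along torus orbits vanish on regular fibers, and hence everywhere. So $\theta$ descends to $X$. Let $\theta_0$ be the induced $\lambda$-dependent $1$-form on $\Sigma$. From here to the end of Step 5, $d$ denotes the differential along $\Sigma$.

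Call a $\lambda$-dependent $1$-form $\beta$ \emph{null} if its integrals over all regular circles vanish and, in the orbit case, $I_y(d\beta)=0$ at all saddles. Then $\theta_0$ is null.

\medskip
\textit{Step 3. Two consequences of stability.}
Versality is an open condition (see \cite{GLS}). For every small $s$, the family $\{Z_{s'}\}$ is a versal deformation of the multi-germ of $Z_s$ at its finitely many singular points. Thus any independent small deformations of the local equations are realized by curves $Z_{s'}$ with $s'$ arbitrarily close to $s$.

\smallskip
(i) \emph{Non-degenerate critical points that are the only critical point of their curve $Z_s$ are dense in $C$.}

To see this, first add a small multiple of $|x-y|^2$ to the local equation at a given $y\in C$. Then keep the resulting non-degenerate point, and remove all other singular points by adding small constants to their local equations.

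\smallskip
(ii) \emph{Let $N\subset\Sigma$ be a small neighborhood that deformation retracts onto $Z_s$, and let $0\ne\kappa\in H^1(N;\R)$. Then there are regular circles $\gamma\subset Z_{s'}$, with $s'$ arbitrarily close to $s$, such that $\kappa(\gamma)\neq0$.}

\emph{Orbit case.} The group $H_1(Z_s)$ is generated by the boundaries of the bounded components $D$ of $\R^2\setminus Z_s$. For a small regular value $\eps$, the set $D\cap\{|H-h|=\eps\}$ is a union of regular circles. It is homologous to $\partial D$ in $N$.

\emph{Fiber case.} At each singular point, write the local equation as $f_1f_2$. Here $f_1$ is the product of the real branches, and $f_2\ge0$ is the product of the pairs of conjugate branches. By the theorem of A'Campo and Gusein-Zade, $f_1$ has a real morsification $f_{1,t}$. For small $t>0$, its real zero set is a union of immersed arcs with only nodal crossings, and any two of the arcs meet (see \cite[Theorem 1 and Section 1]{LS}). If $f_1$ is a unit or is non-singular, we leave it unchanged.

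Deform the local equation to $f_{1,t}(f_2+t)$. We obtain nearby curves $Z_{s'}$ whose only singular points are saddles. All half-branches of $Z_s$ at a singular point remain connected to each other near that point. So every loop of $Z_s$ is homotopic in $N$ to a loop of $Z_{s'}$.

The field $V$ orients the graph $Z_{s'}$, with two incoming and two outgoing edges at each node. The sum of all edges is therefore a cycle. After adding a large multiple of it, any integer cycle becomes a sum of embedded directed cycles. Hence $\kappa$ is non-zero on some embedded directed cycle.

At each node on it, this cycle turns between two adjacent half-branches. So it is followed by one of the two smoothings of the node. Realizing these smoothings simultaneously gives the required regular circle.

\medskip
\textit{Step 4. A formally closed extension of $\theta_0$.}
We claim that if $\theta_k$ is null, then $d\theta_k=dH\wedge\theta_{k+1}$ with $\theta_{k+1}$ smooth and null.

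Let $g$ be the density of $d\theta_k$. Differentiating the periods of $\theta_k$ in $h$ gives $\oint g\,dt=0$ on every regular circle, where $t$ is the time of $V$. Let $y$ be a point as in (i).
\begin{itemize}
\item If $y$ is an extremum, shrinking the circles to $y$ gives $g(y)=0$.
\item If $y$ is a saddle in the orbit case, $g(y)=0$ follows from $I_y(d\theta_k)=0$.
\item If $y$ is a saddle in the fiber case, the integral of $g\,dt$ over the level $h$ is $-c\,g(y)\log|h-H(y)|+O(1)$ with $c>0$. Again $g(y)=0$.
\end{itemize}
By (i), $g$ vanishes on $C$. Lemma~\ref{lem:basic}(b) and a partition of unity give a smooth $\theta_{k+1}$. Its periods are $\pm\oint g\,dt=0$. In the orbit case, $I_y(d\theta_{k+1})=0$ by \eqref{eq:Iy}. This proves the claim.

By Borel's lemma there is a $1$-form $\Theta$ on $\Sigma$, smooth in $s$, whose Taylor series along the hypersurface $h=H$ is
\[
\sum_{k\ge0}\theta_k\,\frac{(h-H)^k}{k!}.
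\]
By the claim, $d\Theta$ is flat on this hypersurface. Next we show that
\begin{equation}\label{eq:periods}
\oint_\gamma\partial_s^\alpha\Theta(\cdot,s)=0\qquad\text{for all }\alpha,\ \text{all small }s,\ \text{and all loops }\gamma\subset Z_s .
\end{equation}
For a family of regular circles $\gamma_s$, the flatness of $d\Theta$ gives
\[
\oint_{\gamma_s}\partial_s^\alpha\Theta=\partial_s^\alpha\oint_{\gamma_s}\theta_0=0 .
\]
In general, the periods in \eqref{eq:periods} define a class $\kappa\in H^1(Z_s)=H^1(N)$. Suppose that $\kappa\ne0$. By (ii), there are regular circles $\gamma_i\subset Z_{s_i}$ with $s_i\to s$ and $\kappa(\gamma_i)\neq0$. Their lengths are bounded. So a subsequence, parametrized at constant speed, converges uniformly to a Lipschitz loop $\gamma\subset Z_s$. For large $i$ we have $\kappa(\gamma)=\kappa(\gamma_i)\ne0$. But
\[
\kappa(\gamma)=\lim_i\oint_{\gamma_i}\partial_s^\alpha\Theta(\cdot,s_i)=0 .
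\]
This contradiction proves \eqref{eq:periods}.

\medskip
\textit{Step 5. A smooth primitive.}
We use the following results of Kashiwara and Schapira \cite[Sections 2 and 3]{KS}. A \emph{Whitney function} or \emph{form} on a closed set is a smooth one modulo those that are flat on the set.
\begin{itemize}
\item On a real-analytic manifold $S$, the functor $W(\mathcal G)=\Gamma(S,\mathcal G\overset{\mathrm w}{\otimes}\mathcal C^\infty_S)$ on $\R$-constructible sheaves is exact. For closed subanalytic $A$, the space $W(\CC_A)$ consists of the Whitney functions on $A$.
\item Let $\pi\colon Y\to S$ be an analytic submersion and $Z\subset Y$ a compact subanalytic set. Then the $k$-th cohomology of the complex of relative Whitney forms on $Z$ is isomorphic to $W(R^k\pi_*\CC_Z)$, naturally in $Z$. This is their proper direct image theorem, applied to a submersion.
\end{itemize}
Take $Y=X\times\R$, $S=\R^n$ and $\pi(y,h)=(h,\lambda(y))$. Let $Z$ be the part of the graph of $H$ formed by the curves $Z_s$ with $|s|\le\eps$, for a small $\eps$. Put $\mathcal G=R^1\pi_*\CC_Z$. Then $\Theta$ defines a class $[\Theta]\in W(\mathcal G)$. We show that this class is zero.

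Fix $s$. By proper base change, restriction from $Z$ to $Z_s$ corresponds to the map $W(\mathcal G)\to W(\mathcal G_{\{s\}})$. The relative Whitney complex on $Z_s$ consists of power series in $s'-s$ whose coefficients are Whitney forms on $Z_s\subset\Sigma$.

A closed Whitney $1$-form on $Z_s$ with zero periods is exact. Indeed, the period map from the first Whitney cohomology to $H^1(Z_s;\CC)$ is onto, as one sees from closed forms on $N$. The two spaces have the same finite dimension, by the theorem above with $S$ a point. So \eqref{eq:periods} shows that $[\Theta]$ maps to zero in $W(\mathcal G_{\{s\}})$ for every $s$.

On the other hand, the map $W(\mathcal G)\to\prod_sW(\mathcal G_{\{s\}})$ is injective. For $\mathcal G=\CC_A$ with $A$ locally closed and subanalytic, this holds because $W(\CC_A)$ consists of the Whitney functions on $\overline A$ that are flat on $\overline A\setminus A$. By triangulation, our $\mathcal G$ is a finite iterated extension of such sheaves. Injectivity passes to extensions because $W$ is exact.

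Hence $[\Theta]=0$. So there is a smooth function $\Upsilon$ on $Y$, which we may take real, such that $\Theta-d\Upsilon$ is flat on $Z$. Put $u=\Upsilon|_{h=H}$ and $a_0=-\partial_h\Upsilon|_{h=H}$. Then $\theta_0=du+a_0\,dH$ near the image of $\OO$ or $\LL$ in $X$. As forms on $X$, the two sides differ by a combination of the $d\lambda_j$. This proves \eqref{eq:goal}.

\medskip
\textit{Step 6. The symplectomorphism.}
By \eqref{eq:shift} and \eqref{eq:goal},
\[
\Phi_{-\mathbf a}^*\omega=\omega+d\theta=\Psi^*\omega' .
\]
This form is non-degenerate, so $\Phi_{-\mathbf a}$ is a local diffeomorphism. It preserves each orbit and is homotopic to the identity on it. So on every compact orbit it is a covering of degree one, hence a bijection.

In the orbit case, $\Phi_{-\mathbf a}$ is bijective on the compact set $\OO$. It is therefore a diffeomorphism germ along $\OO$.

In the fiber case, $\Phi_{-\mathbf a}$ is bijective on each Liouville torus and preserves each fiber. The set of points with two or more preimages is open and misses the dense union of these tori, so it is empty. The image of a fiber is open and closed in that fiber, so $\Phi_{-\mathbf a}$ is also onto.

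In both cases $\Phi=\Phi_{-\mathbf a}^{-1}$ satisfies $(\Psi\circ\Phi)^*\omega'=\omega$ and $\F\circ\Phi=\F$. If $(\Psi,\phi)$ is a smooth equivalence, then $(\Psi\circ\Phi,\phi)$ is a symplectic one. Conversely, a symplectic equivalence satisfies the hypotheses with $\theta=0$. \qed

\end{document}
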